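\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{QUE}{Question}
\theoremstyle{remark}
\newtheorem{EX}[THM]{Example}
\theoremstyle{definition}
\newtheorem{DEFN}[THM]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\co{\colon}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\tr{\operatorname{tr}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}

\begin{document}
\title[Surface subgroups of doubles from even subgraphs]{Surface subgroups of doubles of free groups from even subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Oum found hyperbolic surface subgroups in one-ended doubles of free groups when the rank is two, and when the amalgamating words are minimal and regular. Wilton later treated all ranks by linear programming and JSJ decompositions. We give a short elementary proof for all ranks. It alternates between unfolding cut vertices of Whitehead graphs and passing to a finite cover whose vertices are their even subgraphs. The dimensions of the cycle spaces decrease until a surface remains.
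\end{abstract}
\maketitle

\section{Introduction}

By a \emph{hyperbolic surface group} we mean $\pi_1(S)$ for a closed connected surface $S$ with $\chi(S)<0$. Let $F_n$ be the free group on $a_1,\ldots,a_n$, and let $U$ be a finite nonempty list of nontrivial words in $F_n$; repetitions and proper powers are permitted. Take two roses with $n$ petals and, for each word of $U$, join the two loops reading that word by a cylinder. The fundamental group $D(U)$ of this space is the \emph{double of $F_n$ along $U$}. Up to isomorphism, it is unaffected by conjugating the words or by applying an automorphism of $F_n$ to the list. We take all words to be cyclically reduced.

Doubles have long served as a test case for the following problem.

\begin{QUE}[Gromov~\cite{Gromov1993}]
Must a one-ended word-hyperbolic group contain a hyperbolic surface group?
\end{QUE}

For doubles and their relatives, positive answers were obtained in the following settings.
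\begin{enumerate}
\item Graphs of free groups with cyclic edge groups and positive second Betti number, by Calegari~\cite{Calegari2008}.
\item Various infinite families of doubles, by Gordon and Wilton~\cite{GW2010} and by Kim and Wilton~\cite{KW2012}.
\item Doubles of $F_2$, and doubles along minimal lists that use all generators equally often, by Kim and Oum~\cite{KO2014}.
\item All graphs of free groups with cyclic edge groups, by Wilton~\cite{Wilton2018}.
\end{enumerate}

The purpose of this note is to give a simpler proof of the two theorems in~(3). The first one reads as follows.

\begin{THM}[Kim and Oum~\cite{KO2014}]\label{thm:main1}
For a list $U$ in $F_2$, the group $D(U)$ contains a hyperbolic surface group if and only if it is one-ended.
\end{THM}

We obtain the second one without its minimality and regularity hypotheses.

\begin{THM}\label{thm:main2}
Let $U$ be a list in $F_n$, where $n\ge2$. If $D(U)$ is one-ended, then it contains a hyperbolic surface group.
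\end{THM}

In this generality the statement is essentially Wilton's; for word-hyperbolic doubles it is a case of \cite[Theorem~A]{Wilton2018}. Our contribution is the proof. Kim and Oum handle rank two by an induction and an analysis of eight types of directed graphs, and regular lists by Edmonds' description of the perfect matching polytope. Wilton finds an extremal object by linear programming, and then studies its relative JSJ decomposition using the results of~\cite{Wilton2012}. We replace these tools with the fact that the fibers of a linear surjection between finite vector spaces have equal size.

Several ingredients are borrowed. Unfolding is Whitehead's cut vertex move~\cite{Whitehead1936} expressed through Stallings folds~\cite{Stallings1983}; we take this formulation, and the language of graph pairs, from~\cite{Wilton2018}. Assembling a complex from pieces of Whitehead graphs by matching their multiplicities is the method of both~\cite{KO2014} and~\cite{Wilton2018}. Discarding curves in a finite cover appears in~\cite{KW2012,Wilton2012}, and the uniform distribution on even subgraphs is a familiar object in probability~\cite{GJ2009}. The step that is new, to our knowledge, is Lemma~\ref{lem:cover}. If \emph{all} even subgraphs are used as pieces, then the multiplicities match automatically, and omitting one sheet of the resulting cover makes an induction possible.

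The note is organized as follows. Section~\ref{sec:pairs} fixes the terminology. The two operations are described in Sections~\ref{sec:unfold} and~\ref{sec:cover}, and they are combined in Section~\ref{sec:proof}. We use elementary facts on graphs of groups, for which see~\cite{SW1979}, and the standard criterion for a double to be one-ended (Theorem~\ref{thm:ends}). Only the obvious half of that criterion is involved in finding surfaces.

\section{Graph Pairs and Their Doubles}\label{sec:pairs}

\subsection{Terminology on graphs}
Graphs are finite; they may be disconnected and may have loops and parallel edges. The reverse of an oriented edge $e$ is written $\bar e$. A \emph{cycle} is a connected $2$-regular graph, and it is \emph{long} if it has at least three edges. An \emph{immersion} is a locally injective map of graphs taking vertices to vertices and edges to edges.

A set $z$ of edges of a loopless graph $L$ is \emph{even} if every vertex meets an even number of edges of $z$. Under symmetric difference the even sets form a vector space $Z(L)$ over $\Z/2$, the \emph{cycle space} of $L$. Put $\beta(L)=\dim Z(L)$. The edge set of a cycle is even, and every nonempty even set contains the edge set of a cycle.

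\subsection{Graph pairs and links}
A \emph{graph pair}, or simply a \emph{pair}, $P=(\Gamma,\gamma)$ consists of a graph $\Gamma$ and an immersion $\gamma\co C\to\Gamma$, where $C$ is a disjoint union of cycles. We call the vertices of $C$ \emph{corners} and the edges of $C$ \emph{strands}. The set of strands lying over an edge $e$ of $\Gamma$ is denoted by $S_e=S_{\bar e}$; it may be empty.

The \emph{link} $L_x$ of a vertex $x$ of $\Gamma$ is the following graph. Its vertices are the oriented edges of $\Gamma$ starting at $x$. Its edges are the corners $c$ with $\gamma(c)=x$, and $c$ joins the images of the two oriented strands starting at $c$. Links have no loops, since $\gamma$ is an immersion.

Let $e$ be an oriented edge starting at $x$, and orient the strands in $S_e$ so that they map to $e$. Taking initial corners gives a bijection from $S_e$ to the set of edges of $L_x$ incident with $e$. In particular, the vertex $e$ of $L_x$ has degree $\abs{S_e}$. The \emph{trace} of $z\subseteq E(L_x)$ on $e$ is
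\[
\tr_e(z)=\{s\in S_e : \text{the initial corner of $s$ belongs to $z$}\}.
\]

\begin{DEFN}
Let $P=(\Gamma,\gamma)$ be a pair, and put $\beta(P)=\max_x\beta(L_x)$.
\begin{enumerate}[(i)]
\item $P$ is \emph{unfolded} if, in each link, any two adjacent edges lie on a common cycle.
\item $P$ is \emph{even} if every $\abs{S_e}$ is even; equivalently, if $E(L_x)\in Z(L_x)$ for every $x$.
\item A vertex $x$ is a \emph{saddle} if $L_x$ consists of one long cycle and possibly some isolated vertices.
\end{enumerate}
\end{DEFN}

\subsection{Doubles}
The \emph{double} $X(P)$ is the square complex obtained from two copies of $\Gamma$ by attaching the two ends of $C\times[0,1]$, one to each copy, along $\gamma$. A list $U$ defines a pair $P_U$ in which $\Gamma$ is the rose and the components of $C$ read the words of $U$. Then $\pi_1(X(P_U))=D(U)$, and the only link of $P_U$ is the Whitehead graph of $U$.

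Write $P'\preceq P$ if there is a map $X(P')\to X(P)$ that is injective on fundamental groups for every choice of base point. This relation is transitive.

\begin{LEM}\label{lem:inject}
Let $P$ and $P'$ be given by $\gamma\co C\to\Gamma$ and $\gamma'\co C'\to\Gamma'$. Each of the following implies $P'\preceq P$.
\begin{enumerate}[(i)]
\item $C'=C$ and $\gamma=f\circ\gamma'$ for a homotopy equivalence $f\co\Gamma'\to\Gamma$.
\item $\Gamma'$ is a finite cover of $\Gamma$, and $\gamma'$ is the pullback of $\gamma$.
\item $C'$ is a union of components of $C$, the graph $\Gamma'$ is a subgraph of $\Gamma$ containing $\gamma(C')$, and $\gamma'$ is the restriction of $\gamma$.
\end{enumerate}
\end{LEM}

\begin{proof}
The natural map $X(P')\to X(P)$ is a homotopy equivalence in (i) and a covering in (ii). In (iii), we build $X(P)$ from $X(P')$ by adding vertices, then edges, and then cylinders. The cylinders are attached along immersed loops, which are $\pi_1$-injective. So fundamental groups change only by free products, amalgamated products and HNN extensions, and at each step the old groups embed in the new ones.
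\end{proof}

\section{Unfolding}\label{sec:unfold}

\begin{LEM}\label{lem:unfold}
For every pair $P$ there is an unfolded pair $P'$, related to $P$ as in Lemma~\ref{lem:inject}(i), such that $\beta(P')\le\beta(P)$. If $P$ is even and has a saddle, then the same holds for $P'$.
\end{LEM}

\begin{proof}
Suppose that two edges of $L_x$ meet at a vertex $e$ and lie on no common cycle. Their other ends are then in different components of $L_x-e$. Hence $L_x=L^1\cup L^2$ for subgraphs $L^1$ and $L^2$ that share only the vertex $e$, each of which has an edge at $e$. This divides $S_e$ into the two nonempty sets $S^i=\tr_e(E(L^i))$.

Construct a graph $\Gamma'$ as follows. Replace $x$ by two vertices $x_1$ and $x_2$, and let the oriented edges in $V(L^i)\setminus\{e\}$ start at $x_i$. Replace $e$ by two edges $e_1$ and $e_2$, where $e_i$ starts at $x_i$ and both end where $e$ ended. (If $e$ is a loop, both end at the vertex $x_j$ for which $\bar e\in V(L^j)$.) Lift $\gamma$ to an immersion $\gamma'\co C\to\Gamma'$ by sending the corners in $E(L^i)$ to $x_i$ and the strands in $S^i$ to $e_i$. Then $\gamma=f\circ\gamma'$, where $f\co\Gamma'\to\Gamma$ folds $e_1$ and $e_2$ together. These edges have the same terminal vertex and distinct initial vertices, so $f$ is a homotopy equivalence.

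The map $f$ sends each new link into an old link, injectively on edges. Such a map takes even sets to even sets, and so it embeds one cycle space in the other. Thus $\beta$ does not increase.

Suppose that $P$ is even and has a saddle $y$. All vertices of $L^i$ other than $e$ have even degree in $L^i$. Since the sum of the degrees is even, $\abs{S^i}$ is even too. So the new pair is even, and $\abs{S_e}\ge4$. As all degrees in $L_y$ are at most two, neither $e$ nor $\bar e$ is a vertex of $L_y$. Therefore $L_y$ is unchanged, and $y$ is still a saddle.

This operation increases the number of edges in the image of $C$, and that number is at most $\abs{E(C)}$. After finitely many repetitions the pair is unfolded.
\end{proof}

\section{Even Subgraphs and Finite Covers}\label{sec:cover}

The next lemma is the heart of the argument.

\begin{LEM}\label{lem:cover}
Let $P$ be an unfolded pair in which some link contains a long cycle.
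\begin{enumerate}[(a)]
\item There is an even pair $P'\preceq P$ that has a saddle.
\item If $P$ is even and $\beta(P)\ge2$, then we can also arrange that $\beta(P')<\beta(P)$.
\end{enumerate}
\end{LEM}

\begin{proof}
Write $P=(\Gamma,\gamma)$ and $b=\beta(P)$.

(a) For each vertex $x$ of $\Gamma$, let $\cL_x$ be a list in which every element of $Z(L_x)$ occurs exactly $2^{b-\beta(L_x)}$ times. Each list has $2^b$ entries, which we regard as distinct objects.

Let $e$ be an oriented edge from $x$ to $y$, and let $\cE_e$ be the vector space of subsets of $S_e$ of even size. The map $\tr_e\co Z(L_x)\to\cE_e$ is linear. Since $P$ is unfolded, every two-element subset of $S_e$ is the trace of a cycle, and so this map is onto. Hence each member of $\cE_e$ is the trace of exactly $2^b/\abs{\cE_e}$ entries of $\cL_x$. The same count applies to $\bar e$, and we conclude:
\begin{equation}\tag{$*$}\label{eq:match}
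\parbox{0.82\textwidth}{for each $A\subseteq S_e$, the number of entries of $\cL_x$ with trace $A$ on $e$ equals the number of entries of $\cL_y$ with trace $A$ on $\bar e$.}
\end{equation}

Fix one orientation of each edge of $\Gamma$. For an edge $e$ from $x$ to $y$, use \eqref{eq:match} to choose a bijection $\sigma_e\co\cL_x\to\cL_y$ such that $\tr_e(z)=\tr_{\bar e}(\sigma_e(z))$ for every entry $z$. These bijections define a finite cover $\Gamma'$ of $\Gamma$: the vertices over $x$ are the entries of $\cL_x$, and the lift of $e$ starting at $z$ ends at $\sigma_e(z)$.

Let $\tilde C\to\Gamma'$ be the pullback of $\gamma$. Its corners are the ordered pairs $(c,z)$, where $c$ is a corner of $C$ and $z$ is an entry of $\cL_{\gamma(c)}$. \emph{Mark} the corner $(c,z)$ if $c\in z$. If a strand $s$ over $e$ runs from $c$ to $c'$, then its lifts run from $(c,z)$ to $(c',\sigma_e(z))$, and
\[
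c\in z\iff s\in\tr_e(z)=\tr_{\bar e}(\sigma_e(z))\iff c'\in\sigma_e(z).
\]
So in each component of $\tilde C$, either all corners are marked or none is. Let $P'$ consist of $\Gamma'$ and the marked components. Then $P'\preceq P$ by Lemma~\ref{lem:inject}(ii) and~(iii).

By construction, the link of $P'$ at an entry $z$ of $\cL_x$ is the spanning subgraph of $L_x$ with edge set $z$. Thus $P'$ is even, and an entry that is a long cycle is a saddle of $P'$.

(b) Now $E(L_x)\in Z(L_x)$ for every $x$. Delete one copy of $E(L_x)$ from every list $\cL_x$. This lowers both numbers in \eqref{eq:match} by one when $A=S_e$, and changes neither of them otherwise. So \eqref{eq:match} still holds, and the same construction gives an even pair $P'\preceq P$, this time from a cover with $2^b-1$ sheets.

Every long cycle still occurs as an entry. Indeed, if a long cycle equals $E(L_x)$, then $\beta(L_x)=1$ and it was listed $2^{b-1}\ge2$ times. Hence $P'$ has a saddle.

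Finally, let $z$ be a remaining entry of $\cL_x$. The cycle space of the link at $z$ is a subspace of $Z(L_x)$. If $\beta(L_x)<b$, its dimension is less than $b$. If $\beta(L_x)=b$, then the only copy of $E(L_x)$ was deleted, so $z\ne E(L_x)$. The subspace then misses the vector $E(L_x)$, and again its dimension is less than $b$.
\end{proof}

\begin{EX}
The Whitehead graph of $U=(a_1,\,a_2,\,a_1a_2,\,a_1a_2^{-1})$ is $K_4$. Its eight even sets are the empty set, four triangles and three quadrilaterals. At each vertex of $K_4$, each of the four possible traces occurs twice. Part~(a) produces an eight-sheeted cover in which seven vertices are saddles and the eighth has no corners. The marked cylinders already form a closed surface, of Euler characteristic $-10$.
\end{EX}

\section{Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proof}

Call $U$ \emph{elementary} if $F_n$ has a basis such that every word of $U$ is conjugate to a power of a basis element.

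\begin{PROP}\label{prop:main}
The group $D(U)$ contains a hyperbolic surface group if and only if $U$ is not elementary.
\end{PROP}

\begin{proof}
Assume that $U$ is not elementary, and let $P_0=(\Gamma_0,\gamma_0)$ be the unfolded pair obtained from $P_U$ by Lemma~\ref{lem:unfold}. Thus $\pi_1(\Gamma_0)=F_n$, and $\gamma_0$ represents the conjugacy classes of the words of $U$.

We claim that some link of $P_0$ contains a long cycle. Otherwise adjacent edges of a link are always parallel, so each component of a link has at most two vertices. Replace each vertex $x$ of $\Gamma_0$ by a star with one leaf for each component of $L_x$, and let each oriented edge start at the leaf of its component. Collapsing the stars is a homotopy equivalence, and $\gamma_0$ lifts to the new graph. The image of the lift is $2$-regular, so it is a disjoint union of cycles. Choose a spanning tree containing all but one edge of each of these cycles. The corresponding basis of $F_n$ shows that $U$ is elementary, a contradiction.

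By Lemma~\ref{lem:cover}(a), there is an even pair $P\preceq P_U$ with a saddle. Choose such a pair $P=(\Gamma,\gamma)$ with $\beta(P)$ as small as possible. By Lemma~\ref{lem:unfold} we may take $P$ to be unfolded, and then Lemma~\ref{lem:cover}(b) forces $\beta(P)\le1$. So each $E(L_x)$ is an even set with no nonempty proper even subset. In other words, it is empty or it is the edge set of a single cycle.

Let $\Gamma_1$ be the component of the image of $\gamma$ that contains a saddle, and let $P_1$ consist of $\Gamma_1$ and the cycles mapping into it. Then $P_1\preceq P$ by Lemma~\ref{lem:inject}(iii), and every link of $P_1$ is a cycle. The vertex links of the square complex $X(P_1)$ are subdivisions of the links of $P_1$, so $X(P_1)$ is a closed connected surface. Every vertex of $\Gamma_1$ has degree at least two, and a saddle has degree at least three. Therefore
\[
\chi(X(P_1))=2\chi(\Gamma_1)=\sum_{x\in V(\Gamma_1)}\bigl(2-\deg_{\Gamma_1}(x)\bigr)<0.
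\]
Since $P_1\preceq P_U$, the fundamental group of this surface embeds in $D(U)$.

Conversely, assume that $U$ is elementary. We may suppose that each word is a power of some $a_j$. Then $X(P_U)$ is a union of $n$ subcomplexes, one for each petal, which meet only in the two vertices. So $D(U)$ is a free product of a free group and some doubles of $\Z$. In the double of $\langle a\rangle$ along $(a^{k_1},\ldots,a^{k_r})$, the element $a^{k_1\cdots k_r}$ is central. The quotient by this element is the fundamental group of a finite graph of finite groups, and hence is virtually free. A hyperbolic surface group is one-ended and has trivial center. If $D(U)$ contained one, it would be conjugate into a double of $\Z$ by the Kurosh subgroup theorem, and it would then embed in the virtually free quotient. This is impossible for a one-ended group.
\end{proof}

It remains to translate one-endedness into a condition on $U$. A list is \emph{diskbusting} if there is no decomposition $F_n=A\ast B$, with both factors nontrivial, in which every word of the list is conjugate into a factor. The following variant of Shenitzer's theorem is the case of doubles in \cite[Theorem~18]{Wilton2012}; see also~\cite{GW2010}.

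\begin{THM}\label{thm:ends}
For $n\ge2$, the double $D(U)$ is one-ended if and only if $U$ is diskbusting.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $D(U)$ is one-ended, then $U$ is diskbusting. Since $n\ge2$, it is not elementary, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
In a nontrivial free product decomposition of $F_2$, both factors are infinite cyclic. So a list in $F_2$ is diskbusting exactly when it is not elementary. Now combine Theorem~\ref{thm:ends} with Proposition~\ref{prop:main}.
\end{proof}

\section{Final Remarks}

\subsection*{Length of the construction}
The proof is effective, and the bijections $\sigma_e$ may be chosen arbitrarily among those preserving traces. Neither operation increases $\beta$, and every use of Lemma~\ref{lem:cover} after the first decreases it. So a surface is reached after at most $\beta(P_U)$ covers. If the Whitehead graph of $U$ is connected and the words have total length $\ell$, this number is $\ell-2n+1$.

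\subsection*{Polygonality}
Kim and Oum derive their theorems from special cases of the Tiling Conjecture~\cite{KW2012,KO2014}, which predicts that minimal diskbusting lists are polygonal. Le and Tran~\cite{LT2026} recently verified a further case. Polygonality asks for more than a surface subgroup: the graph $\Gamma_1$ above would have to be immersed in the rose. Because of the unfoldings, our map from $\Gamma_1$ to the rose is $\pi_1$-injective but need not be an immersion. Our argument thus bypasses the Tiling Conjecture, and we make no claim about it.

\end{document}
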